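\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}

\title{Deviations From Newton's Law for General\\
Brane Configurations in 6D Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In models with Supersymmetric Large Extra Dimensions the branes curve the
extra dimensions, yet the short-distance force law has been computed only on a
flat torus or, for two branes, in its spin-2 part. We compute the complete
linearized force between unpolarized sources on a brane, for every 4D-flat
compactification of the Salam--Sezgin model supported by pure-tension branes of
non-negative tension. The branes may be thin or smoothly distributed, their
number is arbitrary, and flux, warping and mode mixing are treated exactly. The
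answer is an explicit function of a single scalar Laplacian. It implies that:
($i$) all vacua with two thin branes, warped or not, share one force law;
($ii$) with more branes the lightest massive state exchanged is a vector,
degenerate with a scalar and lighter than every massive graviton, so that the
first deviation from Newton's law can be repulsive; and ($iii$) already with
three branes the range of the deviation can exceed the size of the extra
dimensions by any factor. For neutral matter the largest fractional deviation
allowed at distance $r$ falls as $1/r^2$ rather than exponentially, and we find
its exact asymptotic coefficient.
\end{abstract}

\section{Introduction}

The Dark Energy density defines a length of some tens of microns, which is also
about the shortest distance at which gravity has been measured \cite{EotWash}.
The proposal of Supersymmetric Large Extra Dimensions (SLED) \cite{SLED} ties
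this length to the size of two extra dimensions \cite{ADD}. Its central idea is
that vacuum energy on a brane curves those two dimensions instead of the four
we see. Its predictions for tests of Newton's law should therefore be computed
on the geometries which the branes produce.

\subsection{Earlier Calculations}

Callin and Burgess \cite{CB} summed the exchange of the bosons of 6D
supergravity on a flat torus, neglecting flux and brane back-reaction. Every
field then contributes the same sum of Yukawa potentials, of the kind familiar
from non-supersymmetric models \cite{KS}. They left two questions open. How
does the force law change for other geometries? And can the lightest
Kaluza--Klein (KK) mode be a vector, so that gravity first becomes weaker as
the sources approach?

Later work concentrated on the axially symmetric two-brane vacua \cite{GGP}.
Their axially symmetric scalar modes were found in \cite{LP,Kick}, where it was
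noticed that the mode equations do not depend on the warping. Parameswaran,
Randjbar-Daemi and Salvio \cite{PRS} obtained the bosonic spectrum of the
unwarped `rugby ball', with the brane positions frozen. The closest result to
ours is that of Salvio \cite{Salvio}, who computed the massive spin-2 part of
the potential for two branes and showed that it is independent of their
tensions. He set aside scalar exchange, which is of the same order, because of
the singularities which thin branes produce in that sector. Scalar forces have
been studied in the 4D regime, far outside the KK range \cite{Arroja,BNW}.
Backgrounds with more than two branes are known \cite{Redi}, but we know of no
calculation of the force law for any of them.

\subsection{The Complete Force Law}

Here we obtain the force law, with its scalar and vector parts, for all of
these vacua and at all distances. The result is eq.~\eqref{main}, and it
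answers both questions of \cite{CB}.

Two observations make this possible. First, we spread the brane tension
smoothly over the extra dimensions. This removes the singularities, and makes
every surface whose curvature exceeds a fixed constant into a vacuum. We find a
form of the perturbation for which the tension profile drops out of the
linearized equations, while the equations of motion of the branes hold
automatically. The system can then be solved without any symmetry. Second, the
warped vacua are related to the round sphere by a symmetry which does not act
on the fields seen by brane matter.

In \S2 we list the vacua and solve for the fields of a brane-bound source. In
\S3 we extract the static potential, evaluate it for two and three branes, and
derive bounds which hold for all geometries. Conclusions and limitations are
collected in \S4.

\section{Bulk Fields and Their Sources}

\subsection{6D Supergravity With Branes}

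We keep the metric, the dilaton $\phi$, the 2-form $B$ and the abelian gauge
field $A$ which carries the background flux \cite{SS}. Hyperscalars are set to
zero. It is convenient to use the string-frame metric,
$g_{MN}=e^{\phi}g^E_{MN}$, for which\footnote{The signature is mostly plus and
spheres have positive Ricci curvature. Indices $\mu,\nu$ label the four large
dimensions and $m,n$ the two compact ones. The Chern--Simons term is normalized
as by Gibbons, G\"uven and Pope \cite{GGP}.}
\begin{equation}\label{action}
 S=\frac{1}{2\kappa^2}\int d^6x\sqrt{-g}\,e^{-2\phi}
 \Big[R+4(\partial\phi)^2-\tfrac14F^2-\tfrac1{12}H^2-\Lambda\Big],
 \qquad H=dB+\tfrac12A\wedge F .
\end{equation}
Here $\Lambda=4g_R^2/\kappa^2\equiv1/L^2$, where $g_R$ is the $R$-symmetry
coupling. Ungauged supergravity is the case $\Lambda=0$.

A 3-brane of constant Einstein-frame tension $T_b$ has action
$-T_b\int d^4x\sqrt{-\gamma}\,e^{-2\phi}$, with $\gamma$ the induced metric.
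By a thick brane we mean a continuous family of such branes, each with its own
equation of motion, as in Letelier's string clouds \cite{Letelier}. We write
$\cT\ge0$ for the tension per unit transverse area and $N_{MN}$ for the
projector normal to the branes. Matter on the branes couples to small changes
of the bulk fields through
\begin{equation}\label{coupling}
 S_{\rm int}=\int d^6x\sqrt{-g}\,\Big[\tfrac12T^{\mu\nu}\delta g_{\mu\nu}
 +\sigma\,\delta\phi+J^\mu\delta A_\mu\Big],\qquad
 \partial_\mu T^{\mu\nu}=\partial_\mu J^\mu=0 .
\end{equation}
With $T={T^\mu}_\mu$, the field equations can be arranged as
\begin{align}
 R_{MN}+2\nabla_M\nabla_N\phi-\tfrac12F_{MP}{F_N}^P
 -\tfrac14H_{MPQ}{H_N}^{PQ}
 &=\kappa^2\cT N_{MN}\nonumber\\
 &\quad+\kappa^2e^{2\phi}\big(T_{MN}+\tfrac12g_{MN}\sigma\big),\label{ein}\\
 2\Box\phi-4(\partial\phi)^2+\tfrac14F^2+\tfrac16H^2-\Lambda
 &=-\kappa^2e^{2\phi}(T+2\sigma),\label{dil}\\
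 \nabla_M(e^{-2\phi}F^{MN})-\tfrac12e^{-2\phi}H^{NPQ}F_{PQ}
 &=-2\kappa^2J^N,\label{max}\\
 \nabla_M(e^{-2\phi}H^{MNP})&=0 .\label{kr}
\end{align}
A constant shift of $\phi$ only rescales the action, and we use it to set
$\phi=0$ on our brane.

\subsection{Flat Compactifications}

Consider vacua $ds^2=e^{2w(y)}\eta_{\mu\nu}dx^\mu dx^\nu+g_{mn}dy^mdy^n$ on a
closed, connected, oriented surface $\Sigma$. The branes are either smooth or
thin, and a thin brane is a conical point with deficit angle $\kappa^2T_b$. The
argument of \cite{GGP,LL} shows that such vacua are of two kinds. The
$(\mu\nu)$ part of \eqref{ein} is $\nabla^m(e^{4w-2\phi}\partial_mw)=0$, so $w$
is constant and may be set to zero. The traceless $(mn)$ part then gives
$\nabla_m\nabla_n\phi\propto g_{mn}$, so $\nabla\phi$ is a holomorphic vector
field. The brane equations of motion require it to vanish on the branes.

\subsubsection*{Unwarped vacua}

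If $\phi$ is constant the remaining equations are
\begin{equation}\label{vac}
 F_{mn}=f\epsilon_{mn},\qquad f^2=2\Lambda,\qquad
 K(y)=\Lambda+\kappa^2\cT(y),
\end{equation}
where $\epsilon_{mn}$ is the area form and $K$ the Gaussian curvature. Thus
\emph{every} metric with $K\ge\Lambda$ is a vacuum for some tension profile.
The flat torus, the round sphere, the rugby ball and the multi-brane geometries
of \cite{Redi} are special or limiting cases. Flux quantization relates the
area $\cA$ of $\Sigma$ to the coupling $g$ of the gauge field, which need not
equal $g_R$. For $\Lambda>0$ it reads
\begin{equation}\label{quant}
 g\cA/(\kappa L)=2\pi n_F,\qquad n_F\in\mathbb{Z}.
\end{equation}
We take $g$ to satisfy this condition. It plays no part in the forces between
neutral sources.

\subsubsection*{Warped vacua}

If $\phi$ is not constant then $\nabla\phi$ has isolated zeros, whose number,
with multiplicity, is the Euler number of $\Sigma$. The maximum and minimum of
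$\phi$ are among them. So $\Sigma$ is a sphere with at most two branes, both
thin, and $\epsilon^{mn}\partial_n\phi$ is a Killing vector. These are the
conical solutions of \cite{GGP}, which require $\Lambda>0$. In string frame
they are
\begin{equation}\label{ggp}
 ds_2^2=L^2\Big(d\vartheta^2+\frac{\beta^2\sin^2\vartheta}{U^2}\,d\theta^2\Big),
 \qquad e^{-2\phi}=U,\qquad
 A=\frac{2\sqrt2\,L\beta p\sin^2(\vartheta/2)}{U}\,d\theta ,
\end{equation}
with $U=\cos^2(\vartheta/2)+p^2\sin^2(\vartheta/2)$. The cone angles are
$2\pi\beta$ at our brane, $\vartheta=0$, and $2\pi\beta/p^2$ at the other. The
Einstein-frame metric is warped unless $p^2=1$.

\subsection{Linear Fluctuations}

We first take a smooth unwarped vacuum. Write $\delta g_{MN}=h_{MN}$,
$\delta\phi=\hat\phi$ and $\delta A=\hat A$. To linear order
$H=d\hat B+\hat A\wedge F$, where $\hat B=\delta B-\frac12A\wedge\hat A$. We
look for a solution in which every brane stays at fixed $y$ and
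\begin{equation}\label{ansatz}
 h_{mn}=\tfrac12\tau\,g_{mn},\qquad
 Z_M\equiv\nabla^Nh_{NM}-\partial_M\big(\tfrac12h-2\hat\phi\big)=0 ,
\end{equation}
where $h={h^\mu}_\mu+\tau$. The second condition is the usual de~Donder gauge
in string frame. Together these requirements are more than a choice of gauge,
and we justify them by exhibiting a solution.

They have two consequences. The first concerns the branes. Displacing a brane
by $X^m(x)$ changes $\sqrt{-\gamma}\,e^{-2\phi}$, to first order in the
fluctuations, by
$X^m\partial_m(\frac12{h^\mu}_\mu-2\hat\phi)+{h^\mu}_m\partial_\mu X^m$. Its
equation of motion at $X=0$ is therefore
\begin{equation}
 \partial^\mu h_{\mu m}-\partial_m\big(\tfrac12{h^\mu}_\mu-2\hat\phi\big)=0 .
\end{equation}
Since $\nabla^nh_{nm}=\frac12\partial_m\tau$, this is just $Z_m=0$. Moreover
$N_{\mu M}=0$, while $\cT\sqrt{g_2}$ and $g_{mn}/\sqrt{g_2}$ are unperturbed.
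Hence $\delta(\cT N_{MN})=0$.

The second concerns the curvature. When $Z_M=0$,
\begin{equation}
 \delta R_{MN}+2\nabla_M\nabla_N\hat\phi
 =-\tfrac12\Box h_{MN}-R_{MPNQ}h^{PQ}+{R_{(M}}^Ph_{N)P}.
\end{equation}
The curvature terms are absent for $h_{\mu\nu}$ and cancel for the pure trace
$h_{mn}$. For $h_{\mu m}$ they turn $-\nabla^2$ into the Hodge Laplacian, which
commutes with $\partial_m$ and $\epsilon_{mn}\partial^n$. So the functions
$K(y)$ and $\cT(y)$ enter only through the scalar Laplacian.

Take the sources to be proportional to $e^{ikx}\psi(y)$, with
$-\nabla^2\psi=\lambda\psi$, and define
\begin{equation}\label{PD}
 P=k^2+\lambda,\qquad D=P^2+2\Lambda(k^2-\lambda)=P(P+2\Lambda)-4\Lambda\lambda .
\end{equation}
Also define $\omega=\epsilon^{mn}\partial_m\hat A_n$,
$H_{\mu mn}=\cH_\mu\epsilon_{mn}$ and
$\cF^{\mu n}=\delta(F^{\mu n})=\partial^\mu\hat A^n-\partial^n\hat A^\mu
-f{h^\mu}_m\epsilon^{mn}$. The magnitude of the flux changes by
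$\omega-\frac12f\tau$. The three blocks of \eqref{ein}, eq.~\eqref{dil} and the
two blocks of \eqref{max} become
\begin{align}
 Ph_{\mu\nu}&=\kappa^2(2T_{\mu\nu}+\eta_{\mu\nu}\sigma),\label{l1}\\
 Ph_{\mu m}&=f{\epsilon_m}^n(\partial_\mu\hat A_n-\partial_n\hat A_\mu),
 \label{l2}\\
 (P+2\Lambda)\tau-4f\omega&=2\kappa^2\sigma,\label{l3}\\
 2P\hat\phi-f\omega+\Lambda\tau&=\kappa^2(T+2\sigma),\label{l4}\\
 \partial_\mu\cF^{\mu n}+\epsilon^{mn}\partial_m
 \big[\omega-f\tau+f(\tfrac12h-2\hat\phi)\big]&=0,\label{l5}\\
 \partial_\nu(\partial^\nu\hat A^\mu-\partial^\mu\hat A^\nu)
 -\nabla_n\cF^{\mu n}-f\cH^\mu&=-2\kappa^2J^\mu .\label{l6}
\end{align}
We must solve these together with \eqref{kr} and $Z_M=0$. We treat the two
kinds of source in turn; components which are not listed vanish.

\subsubsection*{The metric and dilaton}

For $J^\mu=0$ put $\Phi=\kappa^2\sigma/(PD)$ and take
\begin{equation}\label{sol1}
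\begin{gathered}
 h_{\mu\nu}=\frac{\kappa^2}{P}(2T_{\mu\nu}+\eta_{\mu\nu}\sigma),\qquad
 \hat\phi=\frac{\kappa^2}{2P}(T+2\sigma)-\Lambda k^2\Phi,\\
 \tau=2P^2\Phi,\qquad h_{\mu m}=-2\Lambda\,\partial_\mu\partial_m\Phi,\qquad
 \hat A_m=fP\,\epsilon_{mn}\partial^n\Phi .
\end{gathered}
\end{equation}
Then $H=0$, since $\hat A\wedge F$ would be a 3-form on $\Sigma$, and
\begin{equation}
 \omega=f\lambda P\Phi,\qquad
 \tfrac12h-2\hat\phi=(P^2+2\Lambda k^2)\Phi,\qquad
 \cF^{\mu n}=f(P-2\Lambda)\,\epsilon^{nm}\partial_m\partial^\mu\Phi .
\end{equation}
Eqs.~\eqref{l1}, \eqref{l2} and \eqref{l6} hold by inspection. The left side of
\eqref{l3} is $2PD\Phi$, as required. The terms in $\Phi$ in \eqref{l4} add to
$2\Lambda P(P-k^2-\lambda)\Phi=0$. The bracket in \eqref{l5} equals
$-fk^2(P-2\Lambda)\Phi$, and so its contribution cancels
$\partial_\mu\cF^{\mu n}$. Finally,
\begin{equation}
\begin{aligned}
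 Z_m&=\big[2\Lambda k^2+P^2-(P^2+2\Lambda k^2)\big]\partial_m\Phi=0,\\
 Z_\mu&=\big[D+2\Lambda\lambda-(P^2+2\Lambda k^2)\big]\partial_\mu\Phi=0 .
\end{aligned}
\end{equation}

As a check, a small additional tension $t(y)$ is the source
$T_{\mu\nu}=-t\,\eta_{\mu\nu}$, $\sigma=2t$ with $k=0$. For $\lambda>2\Lambda$
eq.~\eqref{sol1} gives $h_{\mu\nu}=\hat\phi=0$ and
$(\lambda-2\Lambda)\tau=4\kappa^2t$, which is the linearization of \eqref{vac}.

\subsubsection*{The gauge field and 2-form}

For $T_{\mu\nu}=\sigma=0$ put $\Phi_\mu=2\kappa^2J_\mu/D$ and take
\begin{equation}\label{sol2}
 \hat A_\mu=P\Phi_\mu,\qquad
 \hat B_{\mu m}=-h_{\mu m}=f\epsilon_{mn}\partial^n\Phi_\mu .
\end{equation}
These fields are divergence-free on every index. This gives $Z_M=0$,
eq.~\eqref{l5}, and the $(\mu\nu)$ and $(mn)$ parts of \eqref{kr}.
Eqs.~\eqref{l1}--\eqref{l4} hold by inspection. We also have
\begin{equation}
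 \cH_\mu=f\hat A_\mu-\epsilon^{mn}\partial_m\hat B_{\mu n}=fk^2\Phi_\mu,\qquad
 \cF^{\mu n}=-(P-2\Lambda)\,\partial^n\Phi^\mu .
\end{equation}
The remaining part of \eqref{kr},
$-k^2\hat B^{\mu n}+\epsilon^{nm}\partial_m\cH^\mu=0$, is therefore satisfied.
The left side of \eqref{l6} is
$-[k^2P+\lambda(P-2\Lambda)+2\Lambda k^2]\Phi^\mu=-D\Phi^\mu$, as required.

\subsubsection*{The exchange amplitude}

Inserting the fields of one source into the coupling \eqref{coupling} of
another gives the momentum-space potential
\begin{equation}\label{amp}
 V(k,\lambda)=-\kappa^2\bigg[
 \frac{T_1^{\mu\nu}T_{2\mu\nu}+\frac12(T_1\sigma_2+\sigma_1T_2)
 +\frac34\sigma_1\sigma_2}{P}
 +\frac{P-2\Lambda}{4D}\,\sigma_1\sigma_2
 +\frac{2P}{D}\,J_1^\mu J_{2\mu}\bigg],
\end{equation}
where we used $4\Lambda k^2=D-P(P-2\Lambda)$.

This does not depend on which solution we picked. The linearized operator
${\cal O}$ is symmetric, being the second variation of the action. Any other
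regular solution differs from ours by some $\Psi$ with ${\cal O}\Psi=0$. We
have shown that source 1 has the form ${\cal O}\Psi_1$, so its coupling to
$\Psi$ is $\langle{\cal O}\Psi_1,\Psi\rangle=0$.

\subsection{Warped Backgrounds}\label{sec:warp}

Sources on a brane of \eqref{ggp} preserve the axial symmetry. We can therefore
use the $O(1,2)$ symmetry of the action reduced on $\theta$ \cite{MS}, in the
way it is used to generate magnetic flux tubes \cite{DGKT}. Write
\begin{equation}
 ds^2=ds_5^2+\varrho^2(d\theta+C)^2,\quad
 A=A'+\sqrt2\,\chi\,(d\theta+C),\quad H=H'+Y\wedge(d\theta+C).
\end{equation}
The identity $dH=\frac12F\wedge F$ gives
$Y=dW+\sqrt2\,\chi\,dA'+\chi^2dC$ for a 1-form $W$, and
$dH'=\frac12dA'\wedge dA'-dW\wedge dC$. Define
\begin{equation}
 u=\chi+i\varrho,\qquad e^{-2\bar\phi}=\varrho\,e^{-2\phi},\qquad
 Q=dW+\sqrt2\,u\,dA'+u^2dC .
\end{equation}
The reduced Lagrangian is $(\pi/\kappa^2)\sqrt{-g_5}\,e^{-2\bar\phi}$ times
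\begin{equation}\label{red}
 R_5+4(\partial\bar\phi)^2-\Lambda-\frac{H'^2}{12}
 -\frac{|\partial u|^2}{\varrho^2}-\frac{|Q|^2}{4\varrho^2}
 +\frac{(dA')^2-2\,dW\!\cdot dC}{4}.
\end{equation}
For real constants $s$ and $\beta>0$, keep $g_5$ and $H'$ fixed and let
\begin{equation}\label{map}
\begin{gathered}
 u\to\frac{\beta u}{1+su},\qquad e^{-2\bar\phi}\to\beta e^{-2\bar\phi},\qquad
 W\to\beta W,\\
 A'\to A'-\sqrt2\,sW,\qquad C\to\beta^{-1}\big(C-\sqrt2\,sA'+s^2W\big).
\end{gathered}
\end{equation}
Then $Q\to\beta Q/(1+su)^2$, $\varrho\to\beta\varrho/|1+su|^2$ and
$e^{-2\phi}\to|1+su|^2e^{-2\phi}$. Each term of \eqref{red} is invariant, as is
$dH'$. The action is thus multiplied by $\beta$.

The round sphere has $u=L(1-e^{-i\vartheta})$, and its image is exactly
\eqref{ggp}, with $p=1+2sL$. It remains to follow the boundary conditions for
perturbations of these backgrounds. On the two axes regularity requires the
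pull-back of $Q=Y$ to vanish, and $u$ to keep its constant values $0$ and $2L$.
The first condition is preserved by \eqref{map}. The second implies that the
cone angles, $2\pi|\nabla\varrho|$, are multiplied by the fixed numbers $\beta$
and $\beta/p^2$. So regular perturbations of the sphere correspond one-to-one
to perturbations of \eqref{ggp} with unchanged cone angles, which is the
condition imposed by pure-tension branes. For these configurations the brane
action cancels the delta function in $R$. The surface terms dropped in
\eqref{red} are proportional to $\int\sqrt{-\gamma}\,e^{-2\phi}|\nabla\varrho|$,
and are also multiplied by $\beta$.

On our brane $u=0$ and $W_\mu$ is pure gauge. Hence \eqref{map} does not change
$g_{\mu\nu}$ or $\phi$ there, and changes $A_\mu$ at most by a gauge
transformation. The matter action is invariant. We conclude that \emph{forces
on a brane of \eqref{ggp} are those on the round sphere, with $\kappa^2$
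replaced by $\kappa^2/\beta$}. Equivalently, the area $4\pi L^2$ is replaced by
$\cA=\int\sqrt{g_2}\,e^{-2\phi}=4\pi\beta L^2$. This also explains the
independence of the warping seen in \cite{LP,Kick,Salvio}.

\section{Forces Between Non-relativistic Sources}

\subsection{Point Sources}

A particle with Einstein-frame mass $me^{-a\phi}$ and charge $q$ has action
\begin{equation}
 -m\int e^{-j\phi}ds+\frac{gq}{\sqrt2\,\kappa}\int A,\qquad j=a+\tfrac12 ,
\end{equation}
where $a$ and $gq$ are normalized as in \cite{CB}. At rest it has
$T^{00}=-T=m$, $\sigma=jm$ and $J^0=gq/(\sqrt2\kappa)$, each multiplied by a
delta function.

Let $\psi_n$ be real orthonormal eigenfunctions on $\Sigma$, with eigenvalues
$0=\lambda_0<\lambda_1\le\dots$ For $\Lambda>0$ define $\nu_n\ge0$ and
$M_n^\pm$ by
\begin{equation}\label{masses}
 \lambda_n=\frac{\nu_n(\nu_n+1)}{L^2},\qquad
 (M_n^-)^2=\frac{\nu_n(\nu_n-1)}{L^2},\qquad
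 (M_n^+)^2=\frac{(\nu_n+1)(\nu_n+2)}{L^2}.
\end{equation}
Then $D=[k^2+(M^-)^2][k^2+(M^+)^2]$. Lichnerowicz's theorem states that
$K\ge1/L^2$ implies $\lambda_1\ge2/L^2$ \cite{Obata}, that is $\nu_1\ge1$. So
all these masses are real, and $D>0$ for $k^2>0$.

Expanding \eqref{amp} in partial fractions and Fourier transforming gives our
main result. Two particles at points $y_1,y_2$ of $\Sigma$, a distance $r$
apart in the large dimensions, have interaction energy
\begin{equation}\label{main}
 \boxed{\;V(r)=-\frac{1}{4\pi\cA\,r}\bigg\{\kappa^2m_1m_2
 \Big[\big(\tfrac34+a_1a_2\big)S_T+\tfrac14j_1j_2\,(S_S-S_T)\Big]
 -g^2q_1q_2\,S_V\bigg\}\;}
\end{equation}
where, with $c_n=\cA\,\psi_n(y_1)\psi_n(y_2)$,
\begin{align}
 S_T&=\sum_{n\ge0}c_n\,e^{-\sqrt{\lambda_n}\,r},\label{ST}\\
 S_S&=\sum_{n\ge0}\frac{c_n}{2\nu_n+1}
 \Big[(\nu_n-1)e^{-M_n^-r}+(\nu_n+2)e^{-M_n^+r}\Big],\label{SSum}\\
 S_V&=\sum_{n\ge0}\frac{c_n}{2\nu_n+1}
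 \Big[\nu_n\,e^{-M_n^-r}+(\nu_n+1)e^{-M_n^+r}\Big].\label{SV}
\end{align}
The sums $S_S$ and $S_V$ describe scalars and vectors. The sum $S_T$ describes
gravitons together with scalars of equal mass, since the first numerator in
\eqref{amp} is the Fierz--Pauli combination
$T_1^{\mu\nu}T_{2\mu\nu}-\frac13T_1T_2$ plus
$\frac13(T_1+\frac32\sigma_1)(T_2+\frac32\sigma_2)$. For the rugby ball the
masses $M^\pm$ are known from \cite{PRS}.

For $\Lambda=0$ we have $D=P^2$, and \eqref{main} holds with $S_S=S_V=S_T$. On
a torus this is the spin-independent potential of \cite{CB}. The common
$r$-dependence found there thus persists for every brane configuration of the
ungauged theory. It is the flux which splits the three sums. From now on we
take $\Lambda>0$ and $y_1=y_2$, so that $c_n\ge0$.

At large $r$ we have $S_T\to1$ and $S_S\to-1$. For neutral sources the
potential tends to
\begin{equation}\label{Vinf}
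 V_\infty(r)=-\frac{Gm_1m_2}{r}\big[1+(j_1-1)(j_2-1)\big],\qquad
 G=\frac{\kappa^2}{8\pi\cA}.
\end{equation}
Matter with $j=1$ does not couple to the massless scalar.

\subsubsection*{The thin-brane limit}

Let smooth vacua converge to a conical one in the measured Gromov--Hausdorff
sense, as happens when caps which round off the tips are shrunk. Under such
convergence with curvature bounded below, the eigenvalues converge and
orthonormal eigenfunctions converge uniformly along subsequences \cite{CC}. The
limiting operator is the Friedrichs Laplacian, whose eigenfunctions are bounded
at the tips. The tails of the sums are uniformly small, because
$\sum_n\psi_n(y)^2e^{-t\lambda_n}$ is at most a universal constant divided by
the area of the ball of radius $\sqrt t$ about $y$ \cite{LY}. Hence
\eqref{main} holds for thin branes at every $r>0$, whatever tension profile is
used to resolve them.

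\subsection{Two Branes}

On the round sphere $\nu=\ell=0,1,2,\dots$, and the $c_n$ at level $\ell$ add to
$2\ell+1$. Write $e_\ell=\exp[-\sqrt{\ell(\ell+1)}\,r/L]$, so that
$e_{-1}=e_0=1$. Then $S_T=S_0\equiv\sum_{\ell\ge0}(2\ell+1)e_\ell$, and
shifting the summation index gives
\begin{equation}
\begin{aligned}
 S_S&=\sum_{\ell\ge0}\big[(\ell-1)e_{\ell-1}+(\ell+2)e_{\ell+1}\big]=S_0-2,\\
 S_V&=\sum_{\ell\ge0}\big[\ell\,e_{\ell-1}+(\ell+1)e_{\ell+1}\big]=S_0 .
\end{aligned}
\end{equation}
By \S\ref{sec:warp}, every vacuum \eqref{ggp} therefore has the potential
\begin{equation}\label{two}
 V(r)=-\frac{Gm_1m_2}{r}\Big[\big(\tfrac32+2a_1a_2\big)S_0-j_1j_2\Big]
 +\frac{g^2q_1q_2}{4\pi\cA\,r}\,S_0 .
\end{equation}
This completes the calculation of \cite{Salvio}: the tensions enter the whole
force law only through the 4D couplings. For neutral matter with $j=1$ it reads
\begin{equation}
 V(r)=-\frac{Gm_1m_2}{r}\Big[1+6e^{-\sqrt2\,r/L}+10e^{-\sqrt6\,r/L}+\cdots\Big].
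\end{equation}
Of the leading coefficient $6$, the massive graviton supplies $4$ and scalars
supply $2$.

\subsection{Three or More Branes}

The equality $\nu_1=1$ is exceptional. Among smooth surfaces it holds only for
the round sphere \cite{Obata}. Among surfaces of constant curvature with cone
angles below $2\pi$ it holds only for the sphere and the rugby ball
\cite[Prop.~13]{MW}. So $\nu_1>1$ whenever there are three or more thin branes,
or any thick ones.

\subsubsection*{The sign of the deviation}

In all such vacua every massive graviton is heavier than $\sqrt2/L$. But $S_V$
and $S_S$ always contain the mass $M_0^+=\sqrt2/L$. \emph{The lightest massive
state exchanged is therefore a vector, degenerate with a scalar, and it is
strictly lighter than every massive graviton.}

Take identical sources and set $\xi=g^2q^2/(\kappa^2m^2)$. Let $\nu_*>1$ be the
smallest nonzero $\nu_n$ with $c_n\ne0$. The leading massive term in
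\eqref{main} has mass $\sqrt{\nu_*(\nu_*-1)}/L$ if $\nu_*<2$, and $\sqrt2/L$ if
$\nu_*>2$. Reading off its coefficient, it is repulsive precisely when
\begin{equation}\label{rep}
 \xi>\tfrac14j^2\big(1-1/\nu_*\big)\quad(\nu_*<2),\qquad\qquad
 \xi>\tfrac12j^2\quad(\nu_*>2).
\end{equation}
At $\nu_*=2$ the two terms add.

As $r\to0$, on the other hand, $S_S/S_T$ and $S_V/S_T$ tend to $1$. This is
because $S_T$ diverges, $M_n^\pm-\sqrt{\lambda_n}$ is bounded, and the two
weights at each level add to one. The potential at short distances is thus
attractive for $\xi<\frac34+a^2$. Now
$\frac34+a^2=\frac12j^2+\frac12[1+(j-1)^2]$ exceeds both thresholds in
\eqref{rep}. Each of these vacua therefore has a range of charges for which the
interaction is attractive at both long and short distances, although the first
deviation from Newton's law is repulsive. This is the behaviour sought in
\cite{CB}. It cannot occur on the torus or in \eqref{two}.

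The charges needed can be large. By \eqref{quant},
$\sqrt\xi=2\pi|n_Fq|L/(m\cA)$, so for nucleons and micron-sized dimensions
$\xi\sim1$ requires $n_Fq\sim10^{10}$. The effects on neutral matter described
below need no such assumption.

\subsubsection*{A solvable family}

Identify points of the rugby ball,
$ds_2^2=L^2(d\vartheta^2+\beta^2\sin^2\vartheta\,d\theta^2)$, under the rotation
$(\vartheta,\theta)\to(\pi-\vartheta,-\theta)$. The quotient is a vacuum of
area $2\pi\beta L^2$ with three branes, whose deficit angles are $\pi$, $\pi$
and $2\pi(1-\beta)$. We take $\frac12<\beta<1$ and put matter on the brane at
$(\pi/2,0)$.

The rugby-ball eigenfunctions are
$(\sin\vartheta)^{|l|/\beta}\,C_n^{(|l|/\beta+1/2)}(\cos\vartheta)\,e^{il\theta}$,
where $C_n$ is a Gegenbauer polynomial, and they have $\nu=n+|l|/\beta$. The
identification keeps $\cos l\theta$ for even $n$ and $\sin l\theta$ for odd
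$n$. It removes the mode $\cos\vartheta$, and the lowest non-constant survivor
is $(\sin\vartheta)^{1/\beta}\cos\theta$. This equals $1$ on our brane, so
$c_1$ is the inverse of its mean square:
\begin{equation}\label{family}
 \nu_1=\frac1\beta,\qquad M_1^-=\frac{\sqrt{1-\beta}}{\beta L},\qquad
 c_1=\frac{4\,\Gamma(\nu_1+\frac32)}{\sqrt\pi\,\Gamma(\nu_1+1)} .
\end{equation}
As the third tension is lowered, $\beta\to1$, we find $M_1^-\to0$ and
$c_1\to3$, while the area and the graviton mass gap have finite nonzero limits.
\emph{The range of the deviation is thus not bounded by the size of the extra
dimensions.} It exceeds the longest KK graviton range by the factor
$\sqrt{(1+\beta)/(1-\beta)}$. The threshold \eqref{rep} becomes
$\xi>\frac14j^2(1-\beta)$, which also tends to zero.

The light vector is an isometry gauge boson made massive by the third brane.
This Higgs effect is known on the rugby ball \cite{PRS,Higgs}, but there the
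corresponding $\psi_n$ vanish on both branes and mediate no force. The
mechanism also differs from that of \cite{BNW}, where the long-range correction
comes from a light 4D scalar on a two-brane geometry. Here the massless scalar
remains massless, and may be decoupled by taking $j=1$.

\subsection{Bounds Valid for All Geometries}

For identical neutral sources, eqs.~\eqref{main} and \eqref{Vinf} give the
fractional deviation
\begin{equation}\label{delta}
 \delta(r)\equiv\frac{V}{V_\infty}-1=(1+\zeta)(S_T-1)+\zeta\,(S_S+1),\qquad
 \zeta=\frac{j^2}{2[1+(j-1)^2]} .
\end{equation}
Since $\nu_1\ge1$, this is a sum of decaying exponentials with non-negative
coefficients. We now show that for every vacuum and every $r>0$,
\begin{equation}\label{bounds}
 \max\Big\{2\zeta\,e^{-\sqrt2\,r/L},\ \frac{\cA}{2\pi r^2}-1\Big\}
 \le\delta(r)\le(2+13\zeta)\frac{L^2}{r^2}.
\end{equation}
The constant on the right is not optimized. At large distances we obtain the
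exact statement
\begin{equation}\label{sharp}
 \lim_{r\to\infty}\ \frac{r^2}{L^2}\,\sup\delta(r)=\frac{4\zeta}{e^2},
\end{equation}
where $e=2.718\dots$, and the supremum is over all vacua with the given $L$ and
all positions of our brane.

Set $L=1$. It suffices to treat smooth unwarped vacua, since conical ones are
their limits and warped ones have the sums of the sphere, with $\cA\le4\pi$. We
use two comparison theorems for closed surfaces with $K\ge1$:
\begin{equation}\label{heat}
 \frac{\cA}{4\pi t}\le\sum_{n\ge0}c_ne^{-t\lambda_n}
 \le\sum_{\ell\ge0}(2\ell+1)e^{-t\ell(\ell+1)}\qquad(t>0).
\end{equation}
The first is due to Cheeger and Yau \cite{CY}, and the second to B\'erard and
Gallot \cite{BG}. By convexity the $\ell$th term on the right is at most the
integral of $e^{-tx}$ over $\ell^2-\frac12\le x\le(\ell+1)^2-\frac12$. Using
this for $\ell\ge1$ and for $\ell\ge2$, respectively, gives
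\begin{equation}\label{heat2}
 \sum_{n\ge1}c_ne^{-t\lambda_n}\le\frac1t,\qquad
 \sum_{n\ge1}c_ne^{-t(\lambda_n-2)}\le3+\frac1t .
\end{equation}
Integration against the positive weight $r(4\pi t^3)^{-1/2}e^{-r^2/4t}\,dt$
turns $e^{-tM^2}$ into $e^{-Mr}$, and $1/t$ into $2/r^2$. Hence
$\cA/(2\pi r^2)\le S_T\le1+2/r^2$. Together with the $n=0$ term of $S_S$, this
proves the lower bounds in \eqref{bounds}.

To bound $S_S+1$, replace each $e^{-Mr}$ by $e^{-tM^2}$. The $n=0$ term is
$2e^{-2t}\le1/(et)$. The other $M^+$ terms have weights at most $1$ and
$(M_n^+)^2\ge\lambda_n$, so they add to at most $1/t$. For the $M^-$ terms write
$w_n=(\nu_n-1)/(2\nu_n+1)$. From $\nu_n\ge1$ it follows that
\begin{equation}\label{wn}
 w_n\le\min\big\{\tfrac12,\ \tfrac13(M_n^-)^2\big\},\qquad
 (M_n^-)^2=\frac{\nu_n(\lambda_n-2)}{\nu_n+2}\ge\frac{\lambda_n-2}{3}.
\end{equation}
Splitting the exponential into two equal factors and using \eqref{heat2},
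\begin{equation}
 \sum_{n\ge1}c_nw_ne^{-t(M_n^-)^2}
 \le\min\Big\{\frac12,\frac{2}{3et}\Big\}\Big(3+\frac6t\Big)
 \le\frac{3+2/e}{t}.
\end{equation}
The total is at most $(4+3/e)/t$. So $S_S+1\le11/r^2$, which completes the
proof of \eqref{bounds}.

For \eqref{sharp}, fix $0<\varepsilon<1$ and call an $M^-$ term light if
$2\le\lambda_n\le2+\varepsilon$. Every other term of $\delta$ has mass at least
$\sqrt{\varepsilon/3}$. For $r\ge1$ these other terms add to at most
$\delta(1)\,e^{-(r-1)\sqrt{\varepsilon/3}}$, which by \eqref{bounds} is
$o(1/r^2)$ uniformly in the vacuum. For the light terms, \eqref{heat2} with
$t=\varepsilon^{-1/2}$ gives
$\sum c_n\le e^{\sqrt\varepsilon}(3+\sqrt\varepsilon)$, while \eqref{wn} gives
$w_ne^{-M_n^-r}\le4/(3e^2r^2)$. Letting $r\to\infty$ and then
$\varepsilon\to0$ shows that the upper limit in \eqref{sharp} is at most
$4\zeta/e^2$.

Conversely, choose $\beta$ in \eqref{family} so that $M_1^-=2/r$. As
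$r\to\infty$ we have $c_1\to3$ and $r^2w_1\to\frac43$. This one term then
contributes $4\zeta/e^2$ to $r^2\delta$ in the limit, which proves
\eqref{sharp}.

\subsection{Extended Sources}

Because \eqref{main} is a sum of Yukawa potentials, it can be integrated over
extended bodies term by term. Write $\delta=\sum_i\alpha_ie^{-M_ir}$ and take
$j=1$. Two half-spaces with densities $\rho_1$ and $\rho_2$, separated by a gap
$d$, then feel the additional attractive pressure
\begin{equation}
 2\pi G\rho_1\rho_2\sum_i\frac{\alpha_i}{M_i^2}\,e^{-M_id}.
\end{equation}
The light scalar of \eqref{family} is weakly coupled, with
$\alpha=\frac12c_1(1-\beta)/(2+\beta)$. Nevertheless $\alpha/M^2\to L^2/2$ as
$\beta\to1$, compared with $3L^2$ for the first KK level of \eqref{two}. Between
plates thicker than $1/M$ it gives a pressure of the usual KK size, which
persists out to gaps much larger than $L$.

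\section{Conclusions}

Our results have the following implications for short-distance tests of SLED
models.

\begin{itemize}
\item The linearized force law, eq.~\eqref{main}, is now known for any
arrangement of branes of non-negative tension. Evaluating it requires only the
scalar eigenvalues and eigenfunctions of the internal surface.

\item With two thin branes the force law is \eqref{two}. Its shape carries no
information about the tensions or the warping.

\item With more branes the lightest massive states exchanged are vectors and
scalars. They give a repulsive first deviation under the condition \eqref{rep},
and their range can be arbitrarily long. For neutral matter with $j=1$ the
largest possible deviation at $r\gg L$ is asymptotic to $2e^{-2}L^2/r^2$.
Experiments well outside the KK range can therefore probe the brane
configuration.

\item No geometry in this class hides the deviation. For $j=1$ every vacuum of
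the gauged theory contains a Yukawa term of at least gravitational strength and
of range $L/\sqrt2$, and for neutral matter all other terms have the same sign.
The limit of $38.6\,\mu$m on the range of such a term \cite{EotWash} suggests
$L\lesssim55\,\mu$m for all geometries, although a proper limit requires
fitting the whole potential.
\end{itemize}

The calculation is classical, linear in the matter sources, and restricted to
pure-tension branes. Other brane--dilaton couplings, bulk fields charged under
the flux, and spin-dependent forces lie outside it. We have also not addressed
the stability of those modes which the sources \eqref{coupling} do not excite.

\end{document}
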